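\documentclass[envcountsect]{llncs}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\spnewtheorem*{runningexample}{Running Example}{\itshape}{\rmfamily}

\newcommand{\alphabet}{\mathrm{\Sigma}}
\newcommand{\possible}{\mathrm{\Pi}}
\newcommand{\plays}{\mathrm{Plays}}
\newcommand{\hard}{\mathcal{H}}
\newcommand{\soft}{\mathcal{S}}
\newcommand{\inst}{\mathcal{C}}

\begin{document}

\title{Reactive Control Improvisation\\ by Mixing Disjoint Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Reactive control improvisation asks for a strategy in a finite game that always meets a hard specification, usually meets a soft one, and produces no play with probability above a given bound.
Fremont and Seshia proved that such a strategy exists exactly when two sets of plays have large enough \emph{width}.
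Their proof builds a weighted random walk that divides two counters among the available moves, and verifies each constraint by a separate induction.
We give a simpler proof of the same theorem.
Working directly from the definition of width, we greedily choose deterministic winning strategies that have no play in common, and select one of them at random before the game starts.
The only tools are the determinacy of finite games and the equivalence of mixed and behavioral strategies, each of which we prove in a few lines.
The argument also covers any nested family of soft constraints, and an explicit choice of the strategies recovers the known polynomial-time and polynomial-space synthesis algorithms.
\end{abstract}

%=================================================================
\section{Introduction}
\label{sec:intro}

A controller that is correct against every environment may still be too predictable for tasks such as patrolling or testing.
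\emph{Control improvisation} \cite{fsttcs,ci-full,thesis} deals with this by putting randomness into the specification, and Fremont and Seshia \cite{rci} extended it to systems that alternate moves with an adversary.
In their problem, \emph{reactive control improvisation} (RCI), the play must always lie in a set $I$, it must lie in a subset $A$ with probability at least $1-\epsilon$, and no single play may have probability above $\rho$.
Their main theorem says that this is achievable if and only if $W(I) \ge 1/\rho$ and $W(A) \ge (1-\epsilon)/\rho$.
Here the \emph{width} $W(X)$ is the number of plays in $X$ that the system can keep possible whatever the adversary does.

Necessity of these inequalities is a short counting argument, and the work lies in sufficiency.
The proof in \cite{rci} uses five lemmas.
The first gives a recurrence for the width at each position of the game.
The second divides two coupled counters among the available moves, which defines a weighted random walk.
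The other three verify the three constraints by induction along the walk.
Subsequent research has treated stochastic games under a causal entropy constraint \cite{erci} and non-reactive problems with costs and labels \cite{lqci}, but we know of no simpler proof of the width theorem.

In this paper, we prove the theorem by making all random choices before the first move.
Call two deterministic strategies \emph{disjoint} if no play is consistent with both.
Given fewer than $W(X)$ deterministic strategies, there is always another that is disjoint from them and forces the play into $X$.
This is a direct consequence of determinacy.
Applying it first to $A$ and then to $I$ gives a list of disjoint strategies, and it remains only to draw one of them at random.
The proof needs no recurrence for widths, no counters, and no analysis of a random walk.

The ingredients are classical.
Determinacy goes back to Zermelo \cite{zermelo}, and the passage from a mixture of strategies to a single randomized strategy is due to Kuhn \cite{kuhn}.
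Our greedy step is a game form of the fact that paths in a series-parallel network can be packed greedily \cite{bbt,hoffman-tucker}: plays correspond to edges, the system's choices to parallel composition, and the adversary's to series composition.
It rests on the property that opposing deterministic strategies share exactly one play, familiar from the minterms and maxterms of read-once formulas \cite{read-once}.
The necessity argument, and the idea of giving the elements of $A$ as much probability as $\rho$ permits, come from \cite{ci-full,rci}.
What we add is the observation that RCI reduces to this greedy packing.

Specifically, the paper provides:
\begin{itemize}
\item A short, self-contained proof of the realizability theorem of \cite{rci} (Sec.~\ref{sec:existence}); \smallskip
\item An extension, with the same proof, to nested soft constraints (Sec.~\ref{sec:existence}); \smallskip
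\item An explicit choice of the disjoint strategies, which is not needed for the theorem but shows that the efficient algorithms of \cite{rci} are retained (Sec.~\ref{sec:generic}).
\end{itemize}
Sections~\ref{sec:background} and~\ref{sec:problem} set up the problem, and Sec.~\ref{sec:conclusion} closes with the limits of the method.

%=================================================================
\section{Background}
\label{sec:background}

\subsection{Notation}

Throughout, $\alphabet$ is a fixed finite nonempty alphabet and $n \in \mathbb{N}$.
A \emph{history} is a word $h$ over $\alphabet$ of length $|h| \le n$, and a \emph{play} is a history of length $n$.
The empty word is $\lambda$.
A \emph{specification} $\mathcal{X}$, such as a deterministic finite automaton (DFA) or a formula, is a description of a language $L(\mathcal{X}) \subseteq \alphabet^*$.

\subsection{Synthesis Games}

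We and an adversary build a play one symbol at a time.
After a history $h$ with $|h| < n$, the turn is ours if $|h|$ is even and the adversary's if $|h|$ is odd.

\begin{definition}
A \emph{strategy} $\sigma$ assigns a probability distribution $\sigma(h,\cdot)$ on $\alphabet$ to each history $h$ with $|h|<n$.
If we use $\sigma$ and the adversary uses $\tau$, let $\sigma[h]$ be the product of the probabilities that $\sigma$ gives to our moves in $h$, and $\tau[h]$ the corresponding product for the adversary's moves.
A play $\pi$ then has probability
\[
P_{\sigma,\tau}(\pi) = \sigma[\pi]\,\tau[\pi] .
\]
The set of plays with positive probability is $\possible_{\sigma,\tau}$.
\end{definition}

A strategy is \emph{deterministic} if it only uses the probabilities $0$ and $1$.
We reserve the letters $s$ and $t$ for deterministic strategies of ours and of the adversary respectively.
A history $h$ \emph{follows} $s$ if $s[h]=1$, and $\plays(s)$ is the set of plays that follow $s$; likewise for $t$.
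Clearly $\possible_{s,\tau} \subseteq \plays(s)$ and $\possible_{\sigma,t} \subseteq \plays(t)$.
Moreover, $s$ and $t$ together determine every move, so
\begin{equation} \label{eq:one}
|\plays(s) \cap \plays(t)| = 1 .
\end{equation}

We need two textbook facts, whose proofs we include for completeness.

\begin{lemma}[Zermelo \cite{zermelo}] \label{lemma:zermelo}
For every $Y \subseteq \alphabet^n$, there is either an $s$ with $\plays(s) \subseteq Y$ or a $t$ with $\plays(t) \cap Y = \emptyset$.
\end{lemma}
\begin{proof}
Call a play \emph{good} if it is in $Y$.
Working backwards, call a shorter history $h$ good if it is our turn and some $hu$ is good, or it is the adversary's turn and every $hu$ is good.
If $\lambda$ is good, we can keep the history good to the end.
If it is not, the adversary can keep the history from ever becoming good. \qed
\end{proof}

\begin{lemma}[Kuhn \cite{kuhn}] \label{lemma:kuhn}
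Given deterministic strategies $s_1,\dots,s_N$ and rational probabilities $p_1,\dots,p_N$ with sum $1$, there is a strategy $\sigma$ with rational values such that $P_{\sigma,\tau} = \sum_i p_i P_{s_i,\tau}$ for every $\tau$.
\end{lemma}
\begin{proof}
Let $q(h) = \sum_i p_i s_i[h]$.
Then $q(\lambda)=1$, on our turns $\sum_u q(hu) = q(h)$, and on the adversary's turns $q(hu) = q(h)$.
Put $\sigma(h,u) = q(hu)/q(h)$ if it is our turn and $q(h)>0$, and let $\sigma(h,\cdot)$ be uniform otherwise.
By induction on $|h|$ we have $\sigma[h] = q(h)$.
Multiplying $\sigma[\pi] = q(\pi)$ by $\tau[\pi]$ gives the claim. \qed
\end{proof}

%=================================================================
\section{Problem Definition}
\label{sec:problem}

We work with the problem exactly as posed in \cite{rci}.

\begin{definition}[\cite{rci}]
An \emph{RCI instance} $\inst = (\hard,\soft,n,\epsilon,\rho)$ consists of two specifications, a length, and rationals $\epsilon,\rho \in [0,1]$.
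Its \emph{improvisations} are $I = L(\hard) \cap \alphabet^n$, and the \emph{admissible} ones are $A = I \cap L(\soft)$.
A strategy $\sigma$ is \emph{improvising} if, against all $\tau$:
\begin{description}
\item[Hard constraint:] $P_{\sigma,\tau}(I) = 1$;
\item[Soft constraint:] $P_{\sigma,\tau}(A) \ge 1-\epsilon$;
\item[Randomness:] $P_{\sigma,\tau}(\pi) \le \rho$ for all $\pi \in I$.
\end{description}
The instance is \emph{realizable} when such a $\sigma$ exists.
An \emph{improviser} is a probabilistic algorithm with finite expected running time that, given $h$, outputs a sample from $\sigma(h,\cdot)$, for some fixed improvising strategy $\sigma$.
\end{definition}

No instance with $\rho = 0$ is realizable, so we assume $\rho > 0$.

\begin{runningexample}
Let $\alphabet = \{0,1\}$ and $n=3$, so that we move first and last.
Let $I$ contain every play except $001$, and let $A = \{000, 011, 101, 110\}$ be the plays of even parity.
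We take $\rho = 2/5$ and $\epsilon = 1/5$.
\end{runningexample}

%=================================================================
\section{Existence of Improvisers}
\label{sec:existence}

\subsection{Width and Realizability}

\begin{definition}[\cite{rci}]
A set $X \subseteq \alphabet^n$ has \emph{width} $W(X) = \max_\sigma \min_\tau |X \cap \possible_{\sigma,\tau}|$.
\end{definition}

Our goal is the following result, Theorem~4.1 in the arXiv version of \cite{rci}.

\begin{theorem}[Fremont and Seshia] \label{theorem:main}
For any RCI instance $\inst$, these three statements are equivalent:
\begin{enumerate}[(1)]
\item $\inst$ is realizable;
\item $W(I) \ge 1/\rho$ and $W(A) \ge (1-\epsilon)/\rho$;
\item $\inst$ has an improviser.
\end{enumerate}
\end{theorem}

\begin{runningexample}
An adversary who always answers $0$ leaves the improvisations $000$, $100$, and $101$, two of which are admissible.
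If we move uniformly at random, no adversary leaves fewer of either kind.
So $W(I) = 3 \ge 5/2$ and $W(A) = 2 = (1-\epsilon)/\rho$, and (2) holds.
\end{runningexample}

\subsection{Improviser Construction: Discussion}

Say that $s$ and $s'$ are \emph{disjoint} if $\plays(s) \cap \plays(s') = \emptyset$.
Suppose we draw one of several pairwise disjoint strategies at random and follow it for the whole game.
Each play can then arise from at most one of them, so it is no more likely than that strategy, however the adversary behaves.
The task therefore becomes finding enough disjoint strategies that win for $I$, with enough of them winning for $A$.

One might fear that an early choice of strategy blocks several later ones.
Equation~\eqref{eq:one} rules this out: against any deterministic adversary, each strategy uses up just one play.
So we can choose greedily, starting with $A$.

\begin{runningexample}
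Choose $s_1$, $s_2$, $s_3$ whose sets of plays are
\[
\{000,011\}, \qquad \{101,110\}, \qquad \{100,111\} .
\]
The first two sets lie in $A$ and the third in $I$.
Drawing the strategies with probabilities $2/5$, $2/5$, $1/5$ meets all three constraints.
It is important to serve $A$ first: after the strategy with plays $\{000,010\} \subseteq I$, only one strategy winning for $A$ would remain available.
\end{runningexample}

\subsection{Improviser Construction: Details}

The greedy step is the one lemma that concerns width.

\begin{lemma} \label{lemma:greedy}
Let $X \subseteq \alphabet^n$, and let $s_1,\dots,s_k$ be any deterministic strategies, where $0 \le k < W(X)$.
Then some deterministic strategy $s$ is disjoint from all of them and has $\plays(s) \subseteq X$.
\end{lemma}
\begin{proof}
If not, Lemma~\ref{lemma:zermelo} with $Y = X \setminus \bigcup_{i} \plays(s_i)$ gives an adversary $t$ such that every play in $X \cap \plays(t)$ follows some $s_i$.
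By \eqref{eq:one} there are at most $k$ such plays.
Hence $|X \cap \possible_{\sigma,t}| \le k$ for every $\sigma$, contradicting $W(X) > k$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{theorem:main}]
\mbox{}
\begin{description}
\item[(1)$\Rightarrow$(2)]
Let $\sigma$ be improvising and $X \subseteq I$.
By the definition of width, some $\tau$ has $|X \cap \possible_{\sigma,\tau}| \le W(X)$, and then the randomness constraint gives
\begin{equation} \label{eq:upper}
P_{\sigma,\tau}(X) \le \rho\, W(X) .
\end{equation}
Taking $X = I$ and $X = A$ yields $1 \le \rho W(I)$ and $1-\epsilon \le \rho W(A)$. \smallskip

\item[(2)$\Rightarrow$(3)]
Let $N = \lceil 1/\rho \rceil$, so that $N \le W(I)$.
For $i = 1,\dots,N$, obtain $s_i$ by applying Lemma~\ref{lemma:greedy} to $s_1,\dots,s_{i-1}$, with $X = A$ if $i \le W(A)$ and $X = I$ otherwise.
Put $p_i = \rho$ for $i<N$ and $p_N = 1-(N-1)\rho \in (0,\rho]$.
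Lemma~\ref{lemma:kuhn} gives a strategy $\sigma$ with $P_{\sigma,\tau} = \sum_i p_i P_{s_i,\tau}$ for every $\tau$.
It meets each constraint:
\begin{itemize}
\item \emph{Hard:} every $\plays(s_i)$ is contained in $I$, so $P_{\sigma,\tau}(I) = 1$.
\item \emph{Soft:} the $s_i$ with $i \le W(A)$ have $\plays(s_i) \subseteq A$, and their total probability is $\min(\rho W(A), 1) \ge 1-\epsilon$.
\item \emph{Randomness:} a play $\pi$ follows at most one $s_i$, so $P_{\sigma,\tau}(\pi) \le \max_i p_i \le \rho$.
\end{itemize}
As $\sigma$ is a finite table of rational distributions, rejection sampling implements it in finite expected time. \smallskip

\item[(3)$\Rightarrow$(1)]
This is part of the definition of an improviser. \qed
\end{description}
\end{proof}

The construction never looks at $\epsilon$, and it works equally well for more than one admissible set, provided the sets are nested.
The case $r=1$ below is the optimal error probability $\max(1-\rho W(A),0)$ found in \cite{rci}.

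\begin{corollary} \label{corollary:nested}
Let $A_1 \subseteq \dots \subseteq A_r \subseteq I$ and $W(I) \ge 1/\rho$.
There is one strategy $\sigma$ that meets the hard and randomness constraints and has $P_{\sigma,\tau}(A_j) \ge \min(\rho W(A_j),1)$ for all $j$ and $\tau$.
No strategy meeting those constraints guarantees more for any $j$.
\end{corollary}
\begin{proof}
When choosing $s_i$, let $X$ be the first of $A_1,\dots,A_r,I$ with width at least $i$.
Then $\plays(s_i) \subseteq A_j$ whenever $i \le W(A_j)$, and the verification is unchanged.
Optimality is \eqref{eq:upper}. \qed
\end{proof}

%=================================================================
\section{A Generic Improviser}
\label{sec:generic}

The proof of Theorem~\ref{theorem:main} is now complete.
Fremont and Seshia also use their construction to obtain efficient algorithms, and in this section we show that ours can do the same.
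Since $N$ may be exponentially large, we describe $s_i$ directly from its index, in the manner of classical unranking \cite{wilf}.

For this purpose we need the \emph{relative width} $W(X|h)$ of \cite{rci}.
It is defined like $W(X)$, but for the game started at the history $h$, so that $W(X|\lambda) = W(X)$.
Note that $W(A|h) \le W(I|h)$.

\begin{lemma}[\cite{rci}] \label{lemma:recurrence}
For a play $\pi$, the width $W(X|\pi)$ is $1$ if $\pi \in X$ and $0$ otherwise.
On our turns $W(X|h) = \sum_u W(X|hu)$, and on the adversary's $W(X|h) = \min_u W(X|hu)$.
\end{lemma}
\begin{proof}
The first claim is immediate.
Enlarging the supports of a strategy can only add possible plays, so we may assume that we move uniformly and that the adversary is deterministic.
Thus $W(X|h)$ is the minimum over $t$ of the number of plays in $X$ that extend $h$ and obey $t$ after $h$.
On our turn this number is the sum of the numbers for the histories $hu$, which depend on separate parts of $t$ and can be minimized independently.
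On the adversary's turn it is the number for the one history $hu$ that $t$ selects. \qed
\end{proof}

Assume $W(I) \ge 1/\rho$, and keep $N$ and $p_i$ as before.
For a history $h$ at which it is our turn, let $L_h$ list the pairs $(u,j)$ with $u \in \alphabet$ and $1 \le j \le W(I|hu)$.
The pairs with $j \le W(A|hu)$ come first and the others second, each group in lexicographic order.
(This is similar to the order used by the partitioning routine of \cite{rci}.)
By Lemma~\ref{lemma:recurrence}, the list has $W(I|h)$ entries, and its first group has $W(A|h)$.

The strategy $s_i$ stores an integer $k$, initially $i$.
On our turn after $h$, it reads the $k$-th entry $(u,j)$ of $L_h$, plays $u$, and sets $k$ to $j$.
The adversary's moves leave $k$ alone.
On histories that do not follow $s_i$, its moves are arbitrary.

\begin{lemma} \label{lemma:explicit}
The strategies $s_1,\dots,s_N$ are well-defined and pairwise disjoint.
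Each has $\plays(s_i) \subseteq I$, and $\plays(s_i) \subseteq A$ if $i \le W(A)$.
\end{lemma}
\begin{proof}
Let $X = A$ if $i \le W(A)$ and $X = I$ otherwise.
The bound $1 \le k \le W(X|h)$ holds initially.
Our moves preserve it by the construction of $L_h$, and the adversary's because $W(X|hu) \ge W(X|h)$.
So the $k$-th entry always exists, and at the end of a play $\pi$ we have $\pi \in X$ and $k=1$.
Two strategies that a history follows hold different values of $k$, because they do so initially and distinct entries with the same $u$ have different $j$.
Since every strategy ends with $k=1$, no play follows two of them. \qed
\end{proof}

These strategies can therefore be used in the proof of Theorem~\ref{theorem:main}.
Below, $n$ is given in unary and $\epsilon,\rho$ in binary.

\begin{theorem}[cf.\ \cite{rci}] \label{theorem:generic}
Consider a class of instances for which $W(I|h)$ and $W(A|h)$ are computable in polynomial time (resp.\ space).
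Within the same bound one can decide realizability and, for a realizable instance, output an improviser that runs in expected polynomial time (resp.\ polynomial space).
\end{theorem}
\begin{proof}
Realizability is decided by Theorem~\ref{theorem:main}(2).
For the improviser it is enough to evaluate the function $q$ of Lemma~\ref{lemma:kuhn}.
For $0 \le m \le N$, let $c_m(h)$ count the strategies among $s_1,\dots,s_m$ that $h$ follows, so that
\[
q(h) = \rho\, c_{N-1}(h) + p_N \bigl( c_N(h) - c_{N-1}(h) \bigr) .
\]
We claim that the values of $k$ held by these $c_m(h)$ strategies are exactly $1,\dots,c_m(h)$.
This is true at $\lambda$, where $c_m(\lambda) = m$, and the adversary's moves change nothing.
On our turn the strategies read the first $c_m(h)$ entries of $L_h$.
The entries with a given symbol $u$ occur in $L_h$ in the order $j = 1,2,\dots$, so the claim persists, and $c_m(hu)$ is the number of those first $c_m(h)$ entries that have symbol $u$.

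Now $L_h$ consists of $2|\alphabet|$ blocks, each with a single symbol, of lengths $W(A|hu)$ and $W(I|hu)-W(A|hu)$.
So $c_m(hu)$ can be found from $c_m(h)$ with $O(|\alphabet|)$ width computations and arithmetic operations on integers at most $|\alphabet|^n$.
Scanning $h$ from left to right therefore computes $q(h)$ and every $q(hu)$ within the stated bound.
The distribution $\sigma(h,\cdot)$ has rational values of polynomial bit length, and we sample it by rejection. \qed
\end{proof}

The algorithms for particular specifications now follow as in \cite{rci}.
For DFAs, the two widths depend only on $|h|$ and the state of the product automaton, so Lemma~\ref{lemma:recurrence} computes them by dynamic programming in polynomial time.
When membership can be tested in polynomial space, as for temporal logic formulas or context-free grammars, evaluating the same recurrence depth-first takes polynomial space.

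%=================================================================
\section{Conclusion}
\label{sec:conclusion}

We have shown that the realizability theorem for reactive control improvisation is a consequence of the determinacy of finite games.
Every realizable instance is solved by one initial draw among $\lceil 1/\rho \rceil$ disjoint deterministic strategies, and these can be chosen greedily.
Widths at intermediate positions are needed only to make the improviser efficient.

The method has two evident limits.
It relies on each pair of deterministic strategies producing a single play, which fails in the stochastic games of \cite{erci}.
It also relies on the soft constraints being nested; for arbitrary families, feasibility is $\mathsf{\#P}$-hard even for DFAs without an adversary \cite{ci-full}.
On the other hand, the greedy step uses the finite horizon only through determinacy, which suggests trying it on infinite plays, a direction raised in \cite{rci}.

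\begin{thebibliography}{12}

\bibitem{bbt}
Bein, W.W., Brucker, P., Tamir, A.: Minimum cost flow algorithms for series-parallel networks. Discrete Applied Mathematics 10, 117--124 (1985)

\bibitem{thesis}
Fremont, D.J.: Algorithmic Improvisation. Ph.D. thesis, University of California, Berkeley (2019). Tech. Rep. UCB/EECS-2019-133

\bibitem{ci-full}
Fremont, D.J., Donz\'e, A., Seshia, S.A.: Control improvisation. arXiv:1704.06319 (2017)

\bibitem{fsttcs}
Fremont, D.J., Donz\'e, A., Seshia, S.A., Wessel, D.: Control improvisation. In: FSTTCS, pp. 463--474 (2015)

\bibitem{rci}
Fremont, D.J., Seshia, S.A.: Reactive control improvisation. In: CAV (2018). arXiv:1804.05037

\bibitem{lqci}
Gittis, A., Vin, E., Fremont, D.J.: Randomized synthesis for diversity and cost constraints with control improvisation. In: CAV (2022). arXiv:2206.02775

\bibitem{hoffman-tucker}
Hoffman, A.J., Tucker, A.C.: Greedy packing and series-parallel graphs. Journal of Combinatorial Theory, Series A 47(1), 6--15 (1988)

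\bibitem{read-once}
Karchmer, M., Linial, N., Newman, I., Saks, M., Wigderson, A.: Combinatorial characterization of read-once formulae. Discrete Mathematics 114, 275--282 (1993)

\bibitem{kuhn}
Kuhn, H.W.: Extensive games and the problem of information. In: Contributions to the Theory of Games II, pp. 193--216. Princeton University Press (1953)

\bibitem{erci}
Vazquez-Chanlatte, M., Junges, S., Fremont, D.J., Seshia, S.A.: Entropy-guided control improvisation. In: Robotics: Science and Systems (2021). arXiv:2103.05672

\bibitem{wilf}
Wilf, H.S.: A unified setting for sequencing, ranking, and selection algorithms for combinatorial objects. Advances in Mathematics 24, 281--291 (1977)

\bibitem{zermelo}
Zermelo, E.: \"Uber eine Anwendung der Mengenlehre auf die Theorie des Schachspiels. In: Proceedings of the Fifth International Congress of Mathematicians, vol.~2, pp. 501--504 (1913)

\end{thebibliography}

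\end{document}
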